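\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\M}{M^{s,\alpha}_{p,q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[H\"ormander classes on $\alpha$-modulation spaces]
{The critical order of the H\"ormander classes $S^b_{\rho,\delta}$ on $\alpha$-modulation spaces}
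\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when all pseudodifferential operators with symbols in $S^b_{\rho,\delta}$ are bounded on the $\alpha$-modulation space $\M(\R^n)$. The answer covers all $0\le\alpha,\rho,\delta\le1$, $0<p,q\le\infty$ and $s,b\in\R$, with every endpoint. In particular, we allow $\delta>\rho$ and $\delta=1$. For $\delta\le\rho$ and $\delta<1$, the critical order is
$-n(\alpha-\rho)_+|1/p-1/2|-n(\delta-\alpha)_+\max\{|1/p-1/2|,|1/q-1/2|,|1/p-1/q|\}$.
This contains the theorem of Kato and Tomita on $S^0_{\alpha,\alpha}$, and closes the gap between the necessary and the sufficient conditions of Sugimoto and Tomita on modulation spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $\alpha$-modulation spaces $\M$ of Gr\"obner \cite{Gr} are built on a partition of the frequency space whose piece at $\xi$ has diameter about $\la\xi\ra^\alpha$. They are the modulation spaces $M^s_{p,q}$ when $\alpha=0$, and we let $\alpha=1$ stand for the Besov spaces $B^s_{p,q}$. A symbol in $S^b_{\rho,\delta}$ brings in two further scales, $\la\xi\ra^\rho$ and $\la\xi\ra^\delta$, and its mapping properties depend on how the three compare.

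On $L^2$, the critical order for $\delta<1$ is $-n(\delta-\rho)_+/2$ (H\"ormander \cite{Hor}, Hounie \cite{Hou}); see \'Alvarez and Hounie \cite{AH} for $L^p$. On Besov spaces, the critical order for $\delta\le\rho<1$ is $-n(1-\rho)|1/p-1/2|$ (see Park \cite{Pa1,Pa2}), while operators of class $S^0_{1,1}$ are bounded only under a condition on $s$ (see Bourdaud \cite{Bou}). On modulation spaces, Sugimoto and Tomita found that the order is governed by $\delta$.

\begin{theoremA}[\cite{ST1}, {\cite[Theorems 3.1 and 3.6]{ST2}}]
Let $1<p,q<\infty$, $0\le\delta\le\rho\le1$ and $\delta<1$. For all operators with symbols in $S^b_{\rho,\delta}$ to be bounded on $M^0_{p,q}$, it is necessary that $b\le-n\delta|1/q-1/2|$, and it is sufficient that
\[
b\le-n\delta\max\{|2/p-1|,\ |1/p-1/q|,\ |1/p+1/q-1|\}.
\]
\end{theoremA}

For $\delta>0$, these two conditions agree only when $p=2$. For general $\alpha$, the results of Borup \cite{Bo} and of Borup and Nielsen \cite{BN2} were improved by Kato and Tomita as follows.

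\begin{theoremB}[{\cite[Theorem 1.1]{KT}}]
Let $0\le\alpha<1$, $0<p,q\le\infty$ and $s\in\R$. Every operator with a symbol in $S^0_{\alpha,\alpha}$ is bounded on $\M$.
\end{theoremB}

Theorem B covers the range $\delta\le\alpha\le\rho$. Kato and Tomita also showed that, for symbols of order zero, $\delta\le\alpha$ is needed when $p=2$, $1<q<\infty$, $q\ne2$, and $\alpha\le\rho$ is needed when $p<1$.

The aim of this paper is a necessary and sufficient condition with no restriction on the parameters. As in \cite{KT}, boundedness refers to the estimate on Schwartz functions. Thus we write
\begin{equation}\label{bdd}
\op(S^b_{\rho,\delta})\subset\calL(\M)
\end{equation}
if each $\sigma\in S^b_{\rho,\delta}$ satisfies $\|\sigma(X,D)f\|_{\M}\le C_\sigma\|f\|_{\M}$ for all $f\in\calS(\R^n)$. Throughout the paper,
\[
u=\frac1p,\quad v=\frac1q,\quad
\mu_-=\min\Big(u,v,\frac12\Big),\quad
\mu_+=\max\Big(u,v,\frac12\Big),\quad
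\mu_1=\max(u,v,1),
\]
and
\begin{equation}\label{kappa}
\begin{split}
\kappa={}&(\alpha-\rho)_+\Big|u-\frac12\Big|
+\big(\min(\alpha,\delta)-\rho\big)_+\min\Big(u,\frac12\Big)\\
&+(\delta-\alpha)_+(\mu_+-\mu_-)
+\big(\delta-\max(\alpha,\rho)\big)_+(\mu_1-\mu_+).
\end{split}
\end{equation}
Our first main result reads as follows.

\begin{theorem}\label{thm1}
Let $0\le\alpha,\rho\le1$, $0\le\delta<1$, $0<p,q\le\infty$ and $s,b\in\R$. Then \eqref{bdd} holds if and only if $b\le-n\kappa$.
\end{theorem}

If $\delta\le\rho$, the second and fourth terms of $\kappa$ vanish, and the condition is
\[
b\le-n(\alpha-\rho)_+\Big|\frac1p-\frac12\Big|
-n(\delta-\alpha)_+\max\Big\{\Big|\frac1p-\frac12\Big|,\Big|\frac1q-\frac12\Big|,\Big|\frac1p-\frac1q\Big|\Big\}.
\]
Theorem B is the case $\rho=\delta=\alpha$. For $\alpha=0$ we see that neither condition in Theorem A is sharp in general. For instance, the critical order on $M^0_{p,p}$ is $-n\delta|1/p-1/2|$, half of the order that Theorem A requires.

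When $\delta=1$, an operator can carry frequencies of size $\lambda$ to frequencies of size $\lambda^\theta$ for any $\theta\in[0,1]$, and the answer depends on $s$. Put
\[
H=v-\mu_-,\qquad E=\max(H,u+v-1),\qquad U=(u-1)_+,\qquad\theta_1=\min(\alpha,\rho),
\]
and, for $0\le\theta\le1$,
\begin{align*}
\omega(\theta)&=(1-\alpha)\theta H+(E-H)\big(\min(\theta,\theta_1)-\alpha\theta\big)_++U(\theta_1-\theta)_+,\\
\Phi(\theta)&=b+n\kappa-(1-\theta)s+n\big(\omega(\theta)-\omega(1)\big).
\end{align*}
The function $\Phi$ is piecewise affine. It is affine on $[0,\theta_1]$ and convex on $[\theta_1,1]$.

\begin{theorem}\label{thm2}
Let $0\le\alpha,\rho\le1$, $\delta=1$, $0<p,q\le\infty$ and $s,b\in\R$. Then \eqref{bdd} holds if and only if the following three conditions are satisfied.
\begin{enumerate}
\item[(i)] $\Phi\le0$ on $[0,1]$ (equivalently, at the points $0$, $\theta_1$ and $1$).
\item[(ii)] $\Phi(0)<0$, or $q\le\min(1,p)$.
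\item[(iii)] $\Phi$ has only finitely many zeros, or
\begin{equation}\label{exc}
0<\alpha<1,\qquad\alpha\le\rho,\qquad2<q<\infty,\qquad 1/p+1/q>1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In both theorems the operator norm is controlled by one seminorm of the symbol. For $\alpha=1$ the theorems overlap with the results on Besov spaces quoted above; we include this case because it needs no separate proof. For example, $\alpha=\rho=\delta=1$ and $b=0$ give the classical condition $s>n(1/p-1)_+$.
\end{remark}

We record two consequences. The first identifies all bounded classes of order zero with $\delta<1$. It shows that $S^0_{\alpha,\alpha}$ is the largest of them whenever $\alpha<1$ and $p\ne2$, which confirms the optimality suggested in \cite[Section 1]{KT}.

\begin{corollary}\label{cor1}
Let the parameters be as in Theorem \ref{thm1}. Then $\op(S^0_{\rho,\delta})\subset\calL(\M)$ if and only if all of the following hold: $\delta\le\rho$; $\alpha\le\rho$ or $p=2$; $\delta\le\alpha$ or $p=q=2$.
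\end{corollary}

The second gives the smoothness threshold for $\delta=1$ at the critical order. In contrast with the class $S^0_{1,1}$ on Besov spaces, the threshold is sometimes attained.

\begin{corollary}\label{cor2}
Let $0\le\alpha<1$, $\alpha\le\rho\le1$, $\delta=1$ and $b=-n\kappa$. Then \eqref{bdd} holds if and only if either $s>n(\alpha E-H)$, or $s=n(\alpha E-H)$ and \eqref{exc} holds.
\end{corollary}

Section \ref{sec2} fixes the notation and a convenient quasi-norm on $\M$. Section \ref{sec3} contains the estimates on a single dyadic annulus and the construction of test symbols. The theorems and corollaries are proved in Section \ref{sec4}.

We close with a word on the method. As in \cite{ST2,KT}, we decompose the symbol according to its frequency in $x$. The proof of Theorem A in \cite{ST2} then uses the dilation property of modulation spaces. We pass instead through local $L^2$ norms, and this gives the sharp exponent. Such norms were used for multilinear operators of type $(0,0)$ by Kato, Miyachi and Tomita \cite{KMT}. Our test symbols are sums of frequency shifts, a device going back to Ching \cite{Ch} and Rodino \cite{Ro}.

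\section{Preliminaries}\label{sec2}

\subsection{Basic notations}

We write $\Z_+=\{0,1,2,\dots\}$, $\la x\ra=1+|x|$ and $t_+=\max(t,0)$, and $[t]$ is the integer part of $t$. Constants implicit in $\lesssim$ and $\sim$ may depend on $n,\alpha,\rho,\delta,p,q,s,b$, but never on the scales. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\check f$ is the inverse transform. The class $S^b_{\rho,\delta}$ is the Fr\'echet space of smooth functions for which all the norms
\[
\|\sigma\|_N=\max_{|\beta|+|\gamma|\le N}\sup_{x,\xi}\,
\la\xi\ra^{-b-\delta|\beta|+\rho|\gamma|}|\partial_x^\beta\partial_\xi^\gamma\sigma(x,\xi)|
\]
are finite, and $\sigma(X,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi$. By integration by parts, $(\sigma,f)\mapsto\sigma(X,D)f$ is continuous from $S^b_{\rho,\delta}\times\calS$ to $\calS$ for all $0\le\rho,\delta\le1$.

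The scales $a,c,d,r,w$ below are always integer powers of $2$. The \emph{spectrum} of $f$ is the support of $\widehat f$. We call $f$ \emph{$w$-localized} if its spectrum lies in a ball of radius $Cw$, where the center is arbitrary and $C$ is a fixed constant.

\begin{proposition}[{\cite[Sections 1.4.1, 1.5.3 and 1.6.2]{Tr}}]\label{triebel}
Let $f\in\calS$ be $w$-localized.
\begin{enumerate}
\item If $L'>n/p$, then $\|\sup_y\la wy\ra^{-L'}|f(\cdot-y)|\|_{L^p}\lesssim\|f\|_{L^p}$.
\item If $p<1$ and $g\in\calS$ has spectrum in the same ball, then $\|f*g\|_{L^p}\lesssim w^{nU}\|f\|_{L^p}\|g\|_{L^p}$.
\end{enumerate}
\end{proposition}

Inserting a cutoff and using (1), we obtain the usual multiplier estimate
\begin{equation}\label{mult}
\|m(D)f\|_{L^p}\lesssim\|f\|_{L^p}\qquad
\text{if $f$ is $w$-localized and }|\partial^\gamma m|\le C_\gamma w^{-|\gamma|}\text{ for all }\gamma.
\end{equation}

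For a positive integer $M$, let $\Lambda_M=\{0,\dots,M-1\}^n$. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite[Theorem 1.1]{BBMST} proved that, for each $N\ge2$, there is a polynomial of degree $N$ with coefficients $\pm1$ whose modulus is comparable to $\sqrt N$ on the whole unit circle, with absolute constants. We use $1$ and $2+z$ in degrees $0$ and $1$, take tensor products and normalize. This gives the following.

\begin{proposition}\label{flat}
For every $M\ge1$ there is $P_M(x)=\sum_{m\in\Lambda_M}\widehat P_M(m)e^{im\cdot x}$ such that $1\lesssim|P_M|\le1$ on $\R^n$ and $|\widehat P_M(m)|\sim M^{-n/2}$ for all $m\in\Lambda_M$.
\end{proposition}

\subsection{$\alpha$-modulation spaces}

For $\alpha<1$, let $A=\alpha/(1-\alpha)$, and let $\{\eta_k\}_{k\in\Z^n}$ be a smooth partition of unity such that $\eta_k$ is supported in the ball $B(\la k\ra^Ak,C\la k\ra^A)$ and $|\partial^\gamma\eta_k|\le C_\gamma\la k\ra^{-A|\gamma|}$. The space $\M$ is defined by the quasi-norm $\|\la k\ra^{s/(1-\alpha)}\|\eta_k(D)f\|_{L^p}\|_{\ell^q_k}$. We shall use a dyadic form of it.

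Fix a smooth $\varphi\ge0$ supported in $[-3/4,3/4]^n$ with $\sum_k\varphi(\cdot-k)=1$. Then $\varphi=1$ on $[-1/4,1/4]^n$. Put
\[
\Box^a_k=\varphi(D/a-k),\qquad\|f\|_{X_a}=\big\|\,\|\Box^a_kf\|_{L^p}\big\|_{\ell^q_k}.
\]
We write $X^{q_0}_a$ when $q$ is replaced by $q_0$. Fix a smooth $\psi_0$ which equals $1$ on $[-1,1]^n$ and is supported in $[-9/8,9/8]^n$. Let $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$, and $\Delta_j=\psi_j(D)$. The scales on the $j$-th annulus are
\[
\tau_j=2^{j-10},\quad a_j=2^{[j\alpha]-10},\quad r_j=2^{[j\rho]-10},\quad d_j=2^{[j\delta]-10},\quad c_j=\min(a_j,r_j).
\]
Each nonzero function in one of the partitions $\{\eta_k\}$ and $\{\psi_j\varphi(\cdot/a_j-k)\}$ meets boundedly many functions of the other, and functions which meet have comparable scales and weights. Hence \eqref{mult} shows, as in the usual proof that $\M$ is independent of the covering (see \cite{BN1}), that
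\begin{equation}\label{norm}
\|f\|_{\M}=\big\|\,2^{js}\|\Delta_jf\|_{X_{a_j}}\big\|_{\ell^q_j}
\end{equation}
is an equivalent quasi-norm. For $\alpha=1$, \eqref{norm} is a quasi-norm of $B^s_{p,q}$. We use \eqref{norm} from now on. It is translation invariant, and its power of order $\min(1,p,q)$ is subadditive. Note also that, with
\[
\xi_j=(3\cdot2^{j-2},0,\dots,0)\in\tau_j\Z^n,\qquad\Omega_j=\xi_j+[-128\tau_j,128\tau_j]^n,
\]
we have $\psi_j=1$ on $\Omega_j$, and $\psi_l=0$ on $\Omega_j$ for $l\ne j$.

The next lemma is immediate from \eqref{mult} and the bounded overlap of the supports.

\begin{lemma}\label{basic}
Let $a\le w$.
\begin{enumerate}
\item If $f$ is $a$-localized, then $\|f\|_{X_a}\sim\|f\|_{L^p}$.
\item If $|\partial^\gamma m|\le C_\gamma a^{-|\gamma|}$ for all $\gamma$, then $m(D)$ is bounded on $X_a$.
\item If $f_m$, $m\in\Z^n$, has spectrum in $B(wm,Cw)$, then $\|\sum_mf_m\|_{X_a}\lesssim\|\,\|f_m\|_{X_a}\|_{\ell^q_m}$. Moreover, $\|f\|_{X_a}\sim\|\,\|\Box^w_mf\|_{X_a}\|_{\ell^q_m}$.
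\end{enumerate}
\end{lemma}

\section{Lemmas}\label{sec3}

All functions to which we apply the norms are Schwartz functions, unless they are visibly of another kind. We shall use the elementary relations
\[
E=\max(0,v-u,u+v-1)\ge H+U.
\]
In particular, $E=H$ implies $U=0$, and $E>H$ implies $u>1/2$ and $E=u+v-1$.

\subsection{Local $L^2$ norms}

Fix an integer $L>n+n/p$, and set
\[
A_wf(x)=\Big(\int|f(x-y)|^2\,w^n\la wy\ra^{-2L}\,dy\Big)^{1/2},\qquad
\|f\|_{Y_w}=\|A_wf\|_{L^p}.
\]
Let $Q_\nu=w^{-1}(\nu+[0,1)^n)$ for $\nu\in\Z^n$, and let $m_\nu^2$ be the mean of $|f|^2$ over $Q_\nu$. Then
\begin{equation}\label{cubes}
A_wf(x)^2\sim\sum_{\nu'}\la\nu-\nu'\ra^{-2L}m_{\nu'}^2\quad(x\in Q_\nu),
\qquad\|f\|_{Y_w}\sim w^{-nu}\|m_\nu\|_{\ell^p}.
\end{equation}
The second relation follows from the first because $\la\cdot\ra^{-2L}\in\ell^{\min(1,p/2)}$.

\begin{lemma}\label{Y}
Let $w\le w'$.
\begin{enumerate}
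\item $A_wA_{w'}f+A_{w'}A_wf\lesssim A_wf$.
\item $\|f\|_{Y_w}\lesssim(w'/w)^{n(u-1/2)_+}\|f\|_{Y_{w'}}$ and $\|f\|_{Y_{w'}}\lesssim(w'/w)^{n(1/2-u)_+}\|f\|_{Y_w}$.
\item If $f$ is $w$-localized, then $\|f\|_{Y_w}\sim\|f\|_{L^p}$.
\item $(\sum_k|\Box^w_kf|^2)^{1/2}\lesssim A_wf$.
\item If $f_m$ has spectrum in $B(w'm,Cw')$, then $A_w(\sum_mf_m)\lesssim(\sum_m(A_wf_m)^2)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The convolution of the two weights is bounded by a multiple of the wider one.

(2) Use \eqref{cubes}, and compare the $\ell^2$ and $\ell^p$ means over the $(w'/w)^n$ cubes of side $1/w'$ in a cube of side $1/w$.

(3) A reproducing formula and the Schwarz inequality give $|f|\lesssim A_wf$. The other direction is Proposition \ref{triebel}(1) with $L'=L-n$.

(4) We have $\Box^w_kf(x)=\int e^{ik\cdot y}\check\varphi(y)f(x-y/w)\,dy$. Apply Parseval's identity to the $2\pi\Z^n$-periodization of $\check\varphi(y)f(x-y/w)$, and then the Schwarz inequality.

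(5) Take $\zeta\in\calS$ with compact spectrum and $|\zeta|\ge1$ on $[0,1]^n$. The spectra of the functions $\zeta(w\cdot-\nu)f_m$ have bounded overlap, so that
\[
\int_{Q_\nu}\Big|\sum_mf_m\Big|^2\lesssim\sum_m\int|\zeta(wy-\nu)f_m(y)|^2\,dy.
\]
Insert this in the first relation of \eqref{cubes}.
\end{proof}

Part (3) of the next lemma is the single-scale form of the known embeddings between $\alpha$-modulation spaces \cite{HW,TW}. We include its short proof.

\begin{lemma}\label{XY}
Let $a\le w$.
\begin{enumerate}
\item $\|f\|_{X_a^{\max(p,2)}}\lesssim\|f\|_{Y_a}\lesssim\|f\|_{X_a^{\min(p,2)}}$.
\item If $f$ is $w$-localized, then $\|f\|_{X_a}\lesssim(w/a)^{nH}\|f\|_{Y_a}$ and $\|f\|_{Y_a}\lesssim(w/a)^{n(\mu_+-v)}\|f\|_{X_a}$.
\item $\|f\|_{X_a}\lesssim(w/a)^{nE}\|f\|_{X_w}$ and $\|f\|_{X_w}\lesssim(w/a)^{n\max(1,u)}\|f\|_{X_a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell^{\min(p,2)}(L^p)\subset L^p(\ell^2)\subset\ell^{\max(p,2)}(L^p)$. So the first inequality in (1) follows from Lemma \ref{Y}(4), and the second from Lemma \ref{Y}(5) and (3). If $f$ is $w$-localized, only $O((w/a)^n)$ of the $\Box^a_kf$ are nonzero, and H\"older's inequality gives (2).

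In (3), we may assume by Lemma \ref{basic} that $f$ is $w$-localized, so that $\|f\|_{X_w}\sim\|f\|_{L^p}$. The second estimate is then the (quasi-)triangle inequality. For the first, observe the following.
\begin{itemize}
\item If $p\ge2$, then $\|f\|_{X^p_a}\lesssim\|f\|_{Y_a}\lesssim\|f\|_{Y_w}\sim\|f\|_{L^p}$.
\item If $1\le p\le2$, then $\|f\|_{X_a^{p'}}\lesssim\|f\|_{L^p}$, by interpolation between $p=1$ and $p=2$.
\item If $p<1$, then $\|f\|_{X_a^\infty}\lesssim(w/a)^{nU}\|f\|_{L^p}$, by Proposition \ref{triebel}(2).
\end{itemize}
H\"older's inequality in $k$ now gives the exponents $(v-u)_+$, $(u+v-1)_+$ and $U+v$, respectively. Each equals $E$ in its range.
\end{proof}

For $l\in\Z_+$ and a scale $c$, define
\[
W_l(c)=
\begin{cases}
(\tau_l/a_l)^{nH}&\text{if }c\le a_l,\\
(c/a_l)^{nE}(\tau_l/c)^{nH}&\text{if }a_l\le c\le\tau_l,\\
(\tau_l/a_l)^{nE}(c/\tau_l)^{nU}&\text{if }\tau_l\le c.
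\end{cases}
\]

\begin{lemma}\label{output}
With $w=\max(a_l,c)$, we have $\|\Delta_lg\|_{X_{a_l}}\lesssim W_l(c)\|g\|_{Y_w}$.
\end{lemma}

\begin{proof}
If $c\le\tau_l$, then Lemma \ref{XY}(3) and H\"older's inequality give
\[
\|\Delta_lg\|_{X_{a_l}}\lesssim(w/a_l)^{nE}(\tau_l/w)^{nH}\|\Delta_lg\|_{X_w^{\max(p,2)}}.
\]
The last factor is $\lesssim\|g\|_{Y_w}$ by Lemmas \ref{basic}(2) and \ref{XY}(1). If $\tau_l\le c$, then $\|\Delta_lg\|_{X_{a_l}}\lesssim(\tau_l/a_l)^{nE}\|\Delta_lg\|_{L^p}$, and $\Delta_lg$ is a sum of $O(1)$ terms $\Delta_l\Box^c_kg$. By Young's inequality or Proposition \ref{triebel}(2), each of them has $L^p$ norm $\lesssim(c/\tau_l)^{nU}\|\Box_k^cg\|_{L^p}\lesssim(c/\tau_l)^{nU}\|g\|_{Y_c}$.
\end{proof}

\subsection{Estimates at a single scale}

In this subsection, $T=\sigma(X,D)$, where all derivatives of $\sigma$ are bounded and
\begin{equation}\label{scale}
|\partial^\gamma_\xi\sigma(x,\xi)|\le r^{-|\gamma|}\qquad(|\gamma|\le L).
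\end{equation}
The implicit constants do not depend on $\sigma$. Note that \eqref{scale} persists when $r$ is decreased.

\begin{lemma}\label{pointwise}
If $w\ge r$ and $f$ is $w$-localized, then $|Tf|\lesssim(w/r)^{n/2}A_rf$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff at scale $w$ which equals $1$ on the spectrum of $f$, and let $k(x,\cdot)$ be the inverse Fourier transform of $\sigma(x,\cdot)\chi$. Then $Tf(x)=\int k(x,y)f(x-y)\,dy$, and Plancherel's theorem gives $\int|k(x,y)|^2\la ry\ra^{2L}dy\lesssim w^n$. The Schwarz inequality finishes the proof.
\end{proof}

Define
\begin{align*}
\calK(a,r,d)&=\Big\la\frac ar\Big\ra^{n|u-1/2|}
\Big\la\frac{\min(a,d)}r\Big\ra^{n\min(u,1/2)}
\Big\la\frac da\Big\ra^{n(\mu_+-\mu_-)}
\Big\la\frac d{\max(a,r)}\Big\ra^{n(\mu_1-\mu_+)},\\
I(a,r,d)&=\Big\la\frac ar\Big\ra^{n\max(u,1/2)}
\Big\la\frac{\min(r,d)}a\Big\ra^{n(\mu_+-v)}
\Big\la\frac d{\max(a,r)}\Big\ra^{n(\mu_1-v)}\qquad(d\ge a).
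\end{align*}
Directly from the definitions,
\begin{equation}\label{KI}
\calK(a_j,r_j,d_j)\sim2^{jn\kappa},\qquad
\calK(a,r,d)\sim(d/a)^{nH}I(a,r,d)\quad\text{if }d\ge a.
\end{equation}

\begin{lemma}\label{input}
Let $a,r\le d$ and $\min(a,r)\le w\le a$. If $f$ is $d$-localized, then $\|Tf\|_{Y_w}\lesssim I(a,r,d)\|f\|_{X_a}$.
\end{lemma}

\begin{proof}
Put $c=\min(a,r)=\min(w,r)$, $\bar c=\max(a,r)$ and $f_m=\Box^{\bar c}_mf$. By Lemmas \ref{pointwise} and \ref{Y}(1),
\[
\|Tf_m\|_{Y_w}\lesssim(\bar c/r)^{n/2}\|f_m\|_{Y_c}.
\]
If $r\le a$, the right side is $\lesssim(a/r)^{n\max(u,1/2)}\|f_m\|_{X_a}$ by Lemma \ref{Y}(2) and (3). If $r\ge a$, it is $\lesssim(r/a)^{n(\mu_+-v)}\|f_m\|_{X_a}$ by Lemma \ref{XY}(2). There are $O((d/\bar c)^n)$ nonzero $f_m$, and $\|\cdot\|_{Y_w}^{\min(1,p)}$ is subadditive. Passing from $\ell^{\min(1,p)}$ to $\ell^q$ costs $(d/\bar c)^{n(\mu_1-v)}$, and Lemma \ref{basic}(3) completes the proof.
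\end{proof}

\begin{lemma}\label{single}
Suppose in addition that $\sigma(\cdot,\xi)$ has spectrum in $B(0,Cd)$ for every $\xi$. Then, for all scales $a,r,d$,
\[
\|Tf\|_{X_a}\lesssim\calK(a,r,d)\|f\|_{X_a}.
\]
\end{lemma}

\begin{proof}
The operator $T$ moves the spectrum by at most $Cd$. By Lemma \ref{basic}(3), we may therefore assume that $f$ and $Tf$ are $\max(a,d)$-localized.

If $d\ge a$, we replace $r$ by $\min(r,d)$, which does not change the size of $I(a,r,d)$. Lemmas \ref{XY}(2) and \ref{input} give $\|Tf\|_{X_a}\lesssim(d/a)^{nH}I(a,r,d)\|f\|_{X_a}$, as required.

Let $d<a$. Then we have to estimate $\|Tf\|_{L^p}$ by $\|f\|_{L^p}$. If $r\ge a$, we replace $r$ by $a$ and obtain $|Tf|\lesssim A_af$, which suffices. If $r<a$, we may enlarge $d$ so that $r\le d\le a$. Lemma \ref{Y}(5), Lemma \ref{pointwise}, and Lemma \ref{Y}(1) and (4) yield
\begin{equation}\label{CV}
(A_rTf)^2\lesssim\sum_m(A_rT\Box^d_mf)^2
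\lesssim\Big(\frac dr\Big)^n\sum_m(A_r\Box^d_mf)^2
\lesssim\Big(\frac dr\Big)^n(A_rA_df)^2
\lesssim\Big(\frac dr\Big)^n(A_rf)^2.
\end{equation}
For $p\le2$, Lemma \ref{Y}(2) and (3) now give
\[
\|Tf\|_{L^p}\lesssim\|Tf\|_{Y_r}\lesssim(d/r)^{n/2}\|f\|_{Y_r}\lesssim(d/r)^{n/2}(a/r)^{n(u-1/2)}\|f\|_{L^p}.
\]
For $p>2$, consider a cube of side $1/r$. By \eqref{cubes}, $A_rf$ is comparable to a constant $m_0$ on it. The $L^2$ mean of $Tf$ over the cube is $\lesssim(d/r)^{n/2}m_0$ by \eqref{CV}, and the supremum is $\lesssim(a/r)^{n/2}m_0$ by Lemma \ref{pointwise}. Estimating the $L^p$ mean by these two quantities, we obtain
\[
\|Tf\|_{L^p}\lesssim(d/r)^{nu}(a/r)^{n(1/2-u)}\|f\|_{Y_r}\lesssim(d/r)^{nu}(a/r)^{n(1/2-u)}\|f\|_{L^p}.\qedhere
\]
\end{proof}

\subsection{Test functions and test symbols}

A \emph{family} is a collection $f=(f_\nu)_{\nu\in\calN}$ of functions indexed by a finite set $\calN$ whose points carry positive masses. Its quasi-norms in $X_a$ and $\M$ are defined by replacing $L^p(\R^n)$ with $L^p(\calN\times\R^n)$.

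\begin{lemma}\label{vector}
Assume \eqref{bdd}. There is an $N$ such that, uniformly over all families of symbols and of Schwartz functions,
\[
\|(\sigma_\nu(X,D)f_\nu)_\nu\|_{\M}\lesssim\max_\nu\|\sigma_\nu\|_N\,\|(f_\nu)_\nu\|_{\M}.
\]
\end{lemma}

\begin{proof}
The operator quasi-norm is a finite, lower semicontinuous and homogeneous function of $\sigma$, and a power of it is subadditive. So Baire's theorem gives the estimate for a single symbol.

In general, we absorb the masses into the $f_\nu$ and assume that they equal $1$. Take distinct points $x_\nu$, and $\zeta\in C_c^\infty$ equal to $1$ near $0$. Put
\[
f^R=\sum_\nu f_\nu(\cdot-Rx_\nu),\qquad
\sigma^R(x,\xi)=\sum_\nu\zeta\big(R^{-1/2}(x-Rx_\nu)\big)\sigma_\nu(x-Rx_\nu,\xi).
\]
For large $R$ the cutoffs have disjoint supports, so $\|\sigma^R\|_N\lesssim\max_\nu\|\sigma_\nu\|_N$. By integration by parts, every derivative of $\sigma_\nu(X,D)[f_{\nu'}(\cdot-y)](x)$ is $O(\la x-y\ra^{-N'})$ for every $N'$. Hence $\sigma^R(X,D)f^R$ differs from $\sum_\nu(\sigma_\nu(X,D)f_\nu)(\cdot-Rx_\nu)$ by finitely many translates of functions which tend to $0$ in $\calS$ as $R\to\infty$. Finally, for any Schwartz family $(g_\nu)$, the quasi-norm of $\sum_\nu g_\nu(\cdot-Rx_\nu)$ tends to that of the family. Indeed, each $L^p$ norm in \eqref{norm} converges, and dominated convergence applies. The lemma follows on letting $R\to\infty$.
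\end{proof}

We need four families of trigonometric polynomials with frequencies in $\Lambda_M$, each indexed by a probability space. They are labelled by $z\in\{v,u,1/2,1\}$:
\[
F_{M,v}=1,\qquad F_{M,u}=(e^{im\cdot x})_{m\in\Lambda_M},\qquad F_{M,1/2}=P_M,\qquad F_{M,1}=M^{-n}\sum_{m\in\Lambda_M}e^{im\cdot x}.
\]
In the second family, $m$ is uniformly distributed. In all four cases
\begin{equation}\label{coef}
\big\|\,\|\widehat F_{M,z}(m)\|_{L^p(\calN)}\big\|_{\ell^q_m}\sim M^{n(v-z)}.
\end{equation}
We choose $F_{M,\mu_\pm}$ among the first three families, and take $P_M$ whenever the label equals $1/2$. Thus $1\lesssim|F_{M,\mu_\pm}|\le1$. We choose $F_{M,\mu_1}$ among the first, second and fourth, so that its coefficients add up to $1$.

We also put $G_M=M^{-n/2}P_M$ if $p\ge2$, and $G_M=(4M)^{-n}\sum_m\varphi(m/4M)e^{im\cdot x}$ if $p<2$. Its frequencies lie in $[-3M,3M]^n$, and
\begin{equation}\label{G}
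|\widehat G_M(m)|\sim M^{-n}\quad(m\in\Lambda_M),\qquad
\|G_M\|_{L^p([-\pi,\pi]^n)}\lesssim M^{-n\max(u,1/2)}.
\end{equation}
For $p<2$, the last estimate follows from Poisson's summation formula.

Finally, define $\phi$ by $\widehat\phi=\varphi(4\,\cdot)$, and let $\phi_w(x)=w^{nu}\phi(wx)$. Then $\|\phi_w\|_{L^p}=\|\phi\|_{L^p}$. The function $\widehat\phi_w$ is supported in $[-w/4,w/4]^n$, and equals $w^{n(u-1)}$ on $[-w/16,w/16]^n$. Periodicity and \eqref{G} give
\begin{equation}\label{phiG}
\|\phi_w\,G_M(r\,\cdot)\|_{L^p}\lesssim M^{-n\max(u,1/2)}\qquad(w\le r).
\end{equation}

Suppose that $\delta\ge\alpha$. A \emph{$j$-atom} is a family $g_\nu=t_\nu\phi_{w_\nu}h_\nu$ such that $\|t_\nu\|_{L^p(\calN)}\le1$, $w_\nu\le c_j$, and $h_\nu$ is a trigonometric polynomial with $|h_\nu|\le1$ and frequencies in $\xi_j+2^{12}d_j[-1,1]^n$. If $\delta=1$, this allows all frequencies in $[-2^{j+1},2^{j+1}]^n$. Put
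\[
I_j=I(a_j,r_j,d_j),\qquad B_j=2^{j(b-s)}I_j.
\]
The next lemma is a converse to Lemma \ref{input}. It allows us to prescribe the image of the operator.

\begin{lemma}\label{atoms}
Assume \eqref{bdd} and $\delta\ge\alpha$. Let $\calJ\subset\Z_+$ be finite, and let $g^j$, $j\in\calJ$, be $j$-atoms on a common index set. Then
\[
\Big\|\sum_{j\in\calJ}B_jg^j\Big\|_{\M}\lesssim(\#\calJ)^v.
\]
\end{lemma}

\begin{proof}
Fix $j$, and drop it from the scales. We first construct families of symbols $\sigma_j$ and of functions $f_{j,w}$, $w\le c$, indexed by a probability space $\calN_j$, with these properties:
\begin{enumerate}
\item[(a)] The $\sigma_j$ are uniformly bounded in $S^0_{\rho,\delta}$ and vanish for $\xi\notin\Omega_j$, and $f_{j,w}$ has spectrum in $\Omega_j$.
\item[(b)] $\sigma_j(X,D)f_{j,w}=e^{i\xi_j\cdot x}\phi_w$ at every point of $\calN_j$.
\item[(c)] $\|\Box^a_kf_{j,w}\|_{L^p(\calN_j\times\R^n)}\le e_k$, where $e_k$ is independent of $w$ and $\|e_k\|_{\ell^q}\lesssim I_j^{-1}$.
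\end{enumerate}

\emph{Case 1: $r\ge a$.} Let $M_1=\min(r,d)/a$ and $M_2=\max(1,d/r)$. On the product of the two index spaces, set
\begin{align*}
f_{j,w}(x)&=e^{i\xi_j\cdot x}\phi_w(x)F_{M_1,\mu_+}(ax)F_{M_2,\mu_1}(8rx),\\
\sigma_j(x,\xi)&=\frac1{F_{M_1,\mu_+}(ax)}\sum_{m\in\Lambda_{M_2}}e^{-8irm\cdot x}\varphi\Big(\frac{\xi-\xi_j}{8r}-m\Big).
\end{align*}
By Bernstein's inequality and $|F_{M_1,\mu_+}|\sim1$, each derivative of $\sigma_j$ in $x$ costs $O(d)$. This gives (a). The spectrum of $\phi_wF_{M_1,\mu_+}(a\,\cdot)$ lies in $[-2r,2r]^n$, where $\varphi(\cdot/8r)=1$ and the other translates vanish. Since the coefficients of $F_{M_2,\mu_1}$ add up to $1$, (b) follows. The frequencies $\xi_j+am_1+8rm_2$ are distinct points of $a\Z^n$, and $\Box^a_k$ selects the term with frequency $ak$. So \eqref{coef} gives (c), with $\|e_k\|_{\ell^q}\sim M_1^{n(v-\mu_+)}M_2^{n(v-\mu_1)}\sim I_j^{-1}$.

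\emph{Case 2: $r<a$.} Let $M_1=a/r$ and $M_2=d/a$. Writing $\eta=rm_1+8am_2$, set
\begin{align*}
f_{j,w}(x)&=e^{i\xi_j\cdot x}\phi_w(x)G_{M_1}(rx)F_{M_2,\mu_1}(8ax),\\
\sigma_j(x,\xi)&=\sum_{m_1\in\Lambda_{M_1}}\sum_{m_2\in\Lambda_{M_2}}
\frac{M_1^{-n}}{\widehat G_{M_1}(m_1)}\,e^{-i\eta\cdot x}\varphi\Big(\frac{\xi-\xi_j-\eta}r\Big).
\end{align*}
Property (a) follows from \eqref{G}. The cutoff centered at $\xi_j+\eta$ selects exactly the term of $f_{j,w}$ with this frequency, which gives (b). The function $\phi_wG_{M_1}(r\,\cdot)$ has spectrum in $[-4a,4a]^n$. So \eqref{mult}, \eqref{phiG} and \eqref{coef} give (c), with $\|e_k\|_{\ell^q}\lesssim M_1^{-n\max(u,1/2)}M_2^{n(v-\mu_1)}\sim I_j^{-1}$.

Now write $g^j_\nu=t^j_\nu\phi_{w^j_\nu}h^j_\nu$. On $\calN\times\prod_{j\in\calJ}\calN_j$, consider
\[
f=\sum_{j\in\calJ}2^{-js}I_j\,t^j_\nu f_{j,w^j_\nu},\qquad
\sigma=\sum_{j\in\calJ}2^{jb}e^{-i\xi_j\cdot x}h^j_\nu(x)\,\sigma_j(x,\xi).
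\]
The cubes $\Omega_j$ are disjoint. By (a) and Bernstein's inequality, the symbols $\sigma$ are uniformly bounded in $S^b_{\rho,\delta}$. By (b), $\sigma(X,D)f=\sum_jB_jg^j$, and by (c), $\|f\|_{\M}\lesssim(\#\calJ)^v$. Lemma \ref{vector} completes the proof.
\end{proof}

The last lemma bounds the quasi-norm of an atom from below.

\begin{lemma}\label{lower}
Let $w\le a_l$ or $16a_l\le w\le\tau_l$. Put $w'=\max(w,a_l)$ and $\Gamma=\xi_l+w'\Lambda_{\tau_l/w'}$. Let $h=\sum_\eta h_\eta e^{i\eta\cdot x}$ be a family of trigonometric polynomials with frequencies in $w'\Z^n$. Then, for each $\eta\in\Gamma$, there are $\gtrsim(w'/a_l)^n$ indices $k$ with $a_lk\in\eta+[-w'/16,w'/16]^n$ and
\[
\|\Box^{a_l}_k\Delta_l(\phi_wh)\|_{L^p(\calN\times\R^n)}\sim(w'/a_l)^{n(u-1)}\|h_\eta\|_{L^p(\calN)}.
\]
In particular,
$\|\Delta_l(\phi_wh)\|_{X_{a_l}}\gtrsim(w'/a_l)^{n(u+v-1)}\big\|\,\|h_\eta\|_{L^p(\calN)}\big\|_{\ell^q(\Gamma)}$.
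\end{lemma}

\begin{proof}
If $w\le a_l$, take $k=\eta/a_l$. Then $\Box^{a_l}_k\Delta_l(\phi_wh)=h_\eta e^{i\eta\cdot x}\phi_w$. Otherwise, take all $k$ for which $\varphi(\cdot/a_l-k)$ is supported in $\eta+[-w/16,w/16]^n$. For these $k$, the Fourier transform of $\Box^{a_l}_k\Delta_l(\phi_wh)$ is $h_\eta w^{n(u-1)}\varphi(\cdot/a_l-k)$.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

We begin with two facts about the case $\delta=1$. By \eqref{KI}, we have $I_j\sim2^{jn(\kappa-\omega(1))}$, and the definition of $W_l$ gives $W_l(c_j)\sim2^{jn\omega(l/j)}$. Hence
\begin{equation}\label{Phi}
2^{ls}B_jW_l(c_j)\sim2^{j\Phi(l/j)}\qquad(0\le l\le j,\ j\ge1).
\end{equation}
Next, let $\theta_2=\theta_1/\alpha$ if $\alpha>0$, and $\theta_2=0$ if $\alpha=0$. The function $\Phi$ is affine on each of the possibly degenerate intervals $S_1=[0,\theta_1]$, $S_2=[\theta_1,\theta_2]$ and $S_3=[\theta_2,1]$. Its slopes there are, respectively,
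\begin{equation}\label{slopes}
s+n\big((1-\alpha)E-U\big),\qquad s+n(H-\alpha E),\qquad s+n(1-\alpha)H.
\end{equation}

\subsection{Sufficiency}

\begin{proof}[Proof of the ``if'' parts of Theorems \ref{thm1} and \ref{thm2}]
In both theorems we have $b+n\kappa\le0$, since $\Phi(1)=b+n\kappa$. Let $\|\sigma\|_{N_0}\le1$ for a sufficiently large $N_0$, and let $f\in\calS$. Put
\[
y_j=2^{js}\|\Delta_jf\|_{X_{a_j}},\qquad g_j=\sigma(X,D)\Delta_jf,\qquad t=\min(1,p,q).
\]
Then $\sigma(X,D)f=\sum_jg_j$ in $\calS$, and
\begin{equation}\label{sum}
\|\Delta_l\sigma(X,D)f\|^t_{X_{a_l}}\le\sum_j\|\Delta_lg_j\|^t_{X_{a_l}}.
\end{equation}

\emph{Step 1: $\delta<1$, or $l\ge j$.} We claim that in these cases
\begin{equation}\label{diag}
2^{ls}\|\Delta_lg_j\|_{X_{a_l}}\lesssim2^{-|l-j|}y_j.
\end{equation}
Let $\widetilde\psi_j=\sum_{|j'-j|\le1}\psi_{j'}$. Write $g_j=\sum_{m\ge0}g_{j,m}$, where
\[
g_{j,m}=\sigma_{j,m}(X,D)\Delta_jf,\qquad
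\sigma_{j,m}(x,\xi)=\widetilde\psi_j(\xi)\,\psi_m(D_x/d_j)\sigma(x,\xi).
\]
All moments of $\check\psi_m$ vanish for $m\ge1$. So Taylor's formula gives
$|\partial_\xi^\gamma\sigma_{j,m}|\lesssim2^{-mN}2^{jb}r_j^{-|\gamma|}$ for $|\gamma|\le L$, where $N=N_0-L$. The spectrum of $\sigma_{j,m}(\cdot,\xi)$ lies in $B(0,C2^md_j)$. Since $\calK(a_j,r_j,2^md_j)\lesssim2^{Cm}2^{jn\kappa}$, Lemma \ref{single} yields
\[
2^{js}\|g_{j,m}\|_{X_{a_j}}\lesssim2^{-m(N-C)}y_j.
\]
Here and in the rest of this step, $C$ is independent of $N$.

Suppose that $\Delta_lg_{j,m}\ne0$. Comparing spectra, we find $l\le j+m+C$. We also find that $l<j-C$ is possible only if $2^md_j\gtrsim2^j$, that is, $(1-\delta)j\le m+C$. In the cases under consideration, it follows that $|l-j|\le C(1+m)$. By Lemmas \ref{XY}(3) and \ref{basic}(2),
\[
2^{ls}\|\Delta_lg_{j,m}\|_{X_{a_l}}\lesssim2^{C|l-j|}2^{js}\|g_{j,m}\|_{X_{a_j}}.
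\]
Taking $N$ large and summing the $t$-th powers over $m$, we obtain \eqref{diag}. By \eqref{sum} and Young's inequality in $\ell^{q/t}$, the terms covered by \eqref{diag} contribute $\lesssim\|y_j\|_{\ell^q}=\|f\|_{\M}$. This proves the ``if'' part of Theorem \ref{thm1}.

\emph{Step 2: $\delta=1$, $l<j$, and $\Phi$ has finitely many zeros.} Lemma \ref{input}, applied to a constant multiple of $2^{-jb}\sigma\widetilde\psi_j$, gives
\begin{equation}\label{gj}
\|g_j\|_{Y_w}\lesssim B_jy_j\qquad(c_j\le w\le a_j).
\end{equation}
With Lemma \ref{output} and \eqref{Phi}, this implies
\[
2^{ls}\|\Delta_lg_j\|_{X_{a_l}}\lesssim2^{j\Phi(l/j)}y_j.
\]
Let $Z$ consist of $1$ and the zeros of $\Phi$. Since $\Phi\le0$ is piecewise affine, there is an $\varepsilon>0$ with
\[
2^{j\Phi(l/j)}\le\sum_{\theta\in Z}2^{-\varepsilon|l-\theta j|}.
\]
For $\theta>0$, the matrix $(2^{-\varepsilon t|l-\theta j|})_{l,j}$ has bounded row and column sums, so it is bounded on $\ell^{q/t}$. If $0\in Z$, then $q=t$ by (ii), and the matrix $(2^{-\varepsilon tl})_{l,j}$ is bounded on $\ell^1$. The desired estimate follows from \eqref{sum}.

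\emph{Step 3: $\delta=1$, $l<j$, and $\Phi$ has infinitely many zeros.} Now \eqref{exc} holds. Thus $p<2$, $H=0$, $E=u+v-1$, $c_j=a_j$, $S_1=[0,\alpha]$ and $S_2=[\alpha,1]$. By (ii), $\Phi(0)<0$, so $\Phi$ vanishes on $S_2$. This means that $b=-n\kappa$ and $s=n\alpha E$. Hence $B_j\sim a_j^{-nE}$.

Let $v_0=1/q_0$ satisfy $0<v_0<1/2$ and $E_0=u+v_0-1>0$. We claim that
\begin{equation}\label{q0}
\sum_{l<j}\big(a_l^{nE_0}\|\Delta_lg_j\|_{X^{q_0}_{a_l}}\big)^{q_0}
\lesssim\big(a_j^{nE_0}\|g_j\|_{Y_{a_j}}\big)^{q_0}.
\end{equation}
If $\tau_l\le a_j$, Lemma \ref{output} with $q_0$ in place of $q$ gives
\[
a_l^{nE_0}\|\Delta_lg_j\|_{X^{q_0}_{a_l}}\lesssim(\tau_l/a_j)^{n(E_0-U)}a_j^{nE_0}\|g_j\|_{Y_{a_j}}.
\]
These terms are summable because $E_0>U$. If $\tau_l>a_j$, Lemma \ref{XY}(3) gives $a_l^{nE_0}\|\Delta_lg_j\|_{X^{q_0}_{a_l}}\lesssim a_j^{nE_0}\|\Delta_lg_j\|_{X^{q_0}_{a_j}}$. A cube of side $2a_j$ meets the supports of only $O(1)$ of these $\psi_l$. So \eqref{mult} and Lemma \ref{XY}(1) give
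\[
\sum_{l:\,\tau_l>a_j}\|\Delta_lg_j\|^{q_0}_{X^{q_0}_{a_j}}\lesssim\|g_j\|^{q_0}_{X^{q_0}_{a_j}}\lesssim\|g_j\|^{q_0}_{Y_{a_j}}.
\]
This proves \eqref{q0}.

Give the point $(l,k)\in\Z_+\times\Z^n$ the mass $a_l^n$. On this measure space, define
\[
V_j(l,k)=\big(a_l^{n(u-1)}\|\Box^{a_l}_k\Delta_lg_j\|_{L^p}\big)^t\quad(l<j),\qquad V_j(l,k)=0\quad(l\ge j),
\]
and $V=\sum_jV_j$. Since $a_l^{nE}\sim2^{ls}$, it remains to prove that $\|V\|_{L^{q/t}}\lesssim\|y_j^t\|_{\ell^{q/t}}$. Take $1/q_\pm=v\pm\varepsilon$ with a small $\varepsilon>0$, and put $\varepsilon'=n\alpha\varepsilon t>0$. By \eqref{gj} and \eqref{q0},
\[
\|V_j\|_{L^{q_\pm/t}}\lesssim2^{\pm j\varepsilon'}y_j^t.
\]
Splitting the sum at $j=m$, we see that the $K$-functional of the couple $(L^{q_+/t},L^{q_-/t})$ satisfies
\[
2^{-m\varepsilon'}K(2^{2m\varepsilon'},V)\lesssim\sum_j2^{-|j-m|\varepsilon'}y_j^t\qquad(m\in\Z).
\]
Since $(L^{q_+/t},L^{q_-/t})_{1/2,q/t}=L^{q/t}$ (see \cite[Theorem 5.2.1]{BL}), Young's inequality gives the required bound.
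\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm1}]
Assume \eqref{bdd}. We distinguish three cases.

\emph{Case 1: $\delta\ge\alpha$.} Let $M=d_j/a_j$, and consider the $j$-atom $g=\phi_{c_j}e^{i\xi_j\cdot x}F_{M,\mu_-}(a_jx)$. Lemma \ref{lower} and \eqref{coef} give $\|g\|_{\M}\gtrsim2^{js}M^{nH}$. By Lemma \ref{atoms} and \eqref{KI},
\[
2^{j(b+n\kappa)}\sim2^{jb}I_jM^{nH}\lesssim1.
\]

\emph{Case 2: $\delta<\alpha\le\rho$.} Here $\kappa=0$. Lemma \ref{vector}, applied to $\sigma=2^{jb}\psi_j(\xi)$ and any nonzero $f\in\calS$ with spectrum in $\Omega_j$, gives $2^{jb}\lesssim1$.

\emph{Case 3: $\delta,\rho<\alpha$.} Drop $j$ from the scales, and put $d'=\max(d,r)$, $M=a/d'$ and $M'=d'/r$. Write each $m\in\Lambda_{MM'}$ as $m=M'm_1+m_0$ with $m_1\in\Lambda_M$ and $m_0\in\Lambda_{M'}$. Let
\[
f=e^{i\xi_j\cdot x}\phi_r(x)G_{MM'}(rx),\qquad
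\sigma=2^{jb}\sum_{m\in\Lambda_{MM'}}\epsilon_me^{-irm_0\cdot x}\varphi\Big(\frac{\xi-\xi_j}r-m\Big),
\]
where $|\epsilon_m|\lesssim1$. If $d\le r$, then $m_0=0$, and otherwise $|rm_0|\lesssim d$. So these symbols are uniformly bounded in $S^b_{\rho,\delta}$. We have
\[
\sigma(X,D)f=2^{jb}e^{i\xi_j\cdot x}\phi_r(x)\sum_{m\in\Lambda_{MM'}}\epsilon_m\widehat G_{MM'}(m)e^{id'm_1\cdot x}.
\]
By \eqref{G}, we can choose the $\epsilon_m$ so that the last sum is $M^{-n/2}P_M(d'x)$ if $p<2$, and $F_{M,1}(d'x)$ if $p\ge2$. The former has modulus $\sim M^{-n/2}$ everywhere. The latter has modulus $\gtrsim1$ on the balls of radius $\sim1/(Md')$ centered on $(2\pi/d')\Z^n$. Since $\phi(0)\ne0$, we obtain $\|\sigma(X,D)f\|_{L^p}\gtrsim2^{jb}M^{-n\min(u,1/2)}$. On the other hand, $\|f\|_{L^p}\lesssim(a/r)^{-n\max(u,1/2)}$ by \eqref{phiG}. Both functions are $a$-localized with spectra in $\Omega_j$. Therefore Lemma \ref{vector} gives
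\[
2^{j(b+n\kappa)}\sim2^{jb}(a/r)^{n\max(u,1/2)}M^{-n\min(u,1/2)}\lesssim1.
\]

In each case, letting $j\to\infty$ yields $b\le-n\kappa$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm2}]
Assume \eqref{bdd} with $\delta=1$.

\emph{Proof of} (i). Let $S$ be a nondegenerate interval among $S_1,S_2,S_3$, and let $S'$ be a nondegenerate compact subinterval of its interior. For large $j$ and $l/j\in S'$, we have:
\begin{itemize}
\item $2^{l+5}\le c_j$, and either $\tau_l=a_l$ or $\tau_l\ge16a_l$, if $S=S_1$;
\item $16a_l\le c_j\le\tau_l$, if $S=S_2$;
\item $c_j\le a_l$, if $S=S_3$.
\end{itemize}
We define a $j$-atom $g^{l,j}$ as follows.
\begin{itemize}
\item[Type 1.] If $S=S_3$ or $E=H$, let $g^{l,j}=\phi_we^{i\xi_l\cdot x}F_{\tau_l/a_l,\mu_-}(a_lx)$ with $w=2^{-10}$.
\item[Type 2.] If $E>H$, and either $S=S_2$, or $S=S_1$ and $u<1$, let $g^{l,j}=\phi_we^{i\xi_l\cdot x}F_{\tau_l/w,\mu_-}(wx)$ with $w=\min(c_j,\tau_l)$.
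\item[Type 3.] If $E>H$, $S=S_1$ and $u\ge1$, let $g^{l,j}=\phi_{c_j}$.
\end{itemize}
In every case $\|\Delta_lg^{l,j}\|_{X_{a_l}}\gtrsim W_l(c_j)$. For Types 1 and 2, this is Lemma \ref{lower} with \eqref{coef}. For Type 3, we have $\Delta_lg^{l,j}=c_j^{n(u-1)}\check\psi_l$, and the $\gtrsim(\tau_l/a_l)^n$ pieces inside $\Omega_l$ each have $L^p$ norm $\sim(c_j/a_l)^{n(u-1)}$. Thus, by \eqref{Phi},
\begin{equation}\label{block}
2^{ls}B_j\|\Delta_lg^{l,j}\|_{X_{a_l}}\gtrsim2^{j\Phi(l/j)}.
\end{equation}
By Lemma \ref{atoms}, the left side is bounded. Letting $j\to\infty$, we get $\Phi\le0$ on $S'$, and hence on $[0,1]$ by continuity.

\emph{Proof of} (ii). We use the following observation. Let $g^j$, $j\in\calJ$, be $j$-atoms, and let $J=\#\calJ$. Suppose that for some $l$ we have $B_j\Delta_lg^j=\lambda_jg$, where $\lambda_j\sim1$ is positive and $2^{ls}\|g\|_{X_{a_l}}\gtrsim1$. Then
\begin{equation}\label{stack}
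J^{\max(1,u)}\lesssim J^v.
\end{equation}
Indeed, Lemma \ref{atoms} gives $J\lesssim J^v$ at once. If we first place the $g^j$ on disjoint copies of the index set and extend them by zero, it gives $J^u\lesssim J^v$.

Suppose that $\Phi(0)=0$. If $\theta_1>0$ and $u>1$, take $g^j=\phi_{c_j}$, so that $\Delta_0g^j=c_j^{nU}\check\psi_0$ for large $j$. Otherwise $W_0(c_j)\sim1$, and we take $g^j=\phi_w$ with $w=2^{-10}$. By \eqref{Phi}, the observation applies with $l=0$ and arbitrarily large $J$. Hence $v\ge\max(1,u)$, which is (ii).

\emph{Proof of} (iii). Suppose that \eqref{exc} fails and that $\Phi$ has infinitely many zeros. Then $\Phi$ vanishes on a nondegenerate $S\in\{S_1,S_2,S_3\}$. We fix $S'$ as above, and derive a contradiction in four steps. We shall use the sets
\[
\mathcal I(j)=\{l:l/j\in S'\},\qquad\calJ(l)=\{j:l/j\in S'\},
\]
whose cardinalities tend to infinity with $j$ and $l$. In each argument, $J$ denotes the cardinality of the set in use.

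\emph{Step 1: $v\le u$.} Fix a large $j$. The families $J^{-u}g^{l,j}$, $l\in\mathcal I(j)$, placed on disjoint index sets, form a single $j$-atom. Lemma \ref{atoms} and \eqref{block} give $J^{v-u}\lesssim1$.

\emph{Step 2: $S\ne S_1$.} If $S=S_1$, then $\Phi(0)=0$. So (ii) and Step 1 give $u=v\ge1$. The atoms are then of Type 3, and do not depend on $l$. Summing \eqref{block} over $l\in\mathcal I(j)$ gives $J^v\lesssim1$, which is absurd.

\emph{Step 3: either $S=S_3$ and $p=q\le1$, or $S=S_2$ and $p=q<2$.} Suppose first that the atoms are of Type 1. They do not depend on $j$, and neither does $W_l(c_j)$. So \eqref{stack} applies with $\calJ=\calJ(l)$. Together with Step 1, it gives $u=v\ge1$. Then $E>H$, and hence $S=S_3$.

Suppose next that they are of Type 2. Then $S=S_2$, $0<\alpha<1$, $u>1/2$ and $E=u+v-1>H$. By \eqref{slopes}, the slope on $S_3$ would exceed the slope on $S_2$ by $n\alpha(E-H)>0$. So (i) forces $S_3$ to be degenerate, that is, $\alpha\le\rho$. As \eqref{exc} fails, either $v=0$ or $v\ge1/2$. If $v=0$, then $H=0$ and $E=U$, so the slopes on $S_1$ and $S_2$ agree. Then $\Phi(0)=0$, contrary to (ii). Thus $v\ge1/2$ and $\mu_-=1/2$.

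Fix a large $l$, and put $N=(\tau_l/a_l)^n$. There are $O(N)$ indices $k$ with $a_lk\in\Omega_l$. By Lemma \ref{lower}, Proposition \ref{flat} and \eqref{Phi}, for each $j\in\calJ(l)$ the numbers
\[
e_{j,k}=2^{ls}B_j\|\Box_k^{a_l}\Delta_lg^{l,j}\|_{L^p}
\]
satisfy $e_{j,k}\gtrsim N^{-v}$ for $\gtrsim N$ of these indices. We place the $g^{l,j}$ on distinct points of mass $1$, and apply Lemma \ref{atoms}. Since $v\le u$, H\"older's inequality gives
\[
J^v\gtrsim\big\|\,\|e_{j,k}\|_{\ell^p_j}\big\|_{\ell^q_k}
\gtrsim N^{v-u}\Big(\sum_{j}\sum_{k:\,a_lk\in\Omega_l}e_{j,k}^p\Big)^{1/p}\gtrsim J^u.
\]
Hence $u=v>1/2$.

\emph{Step 4: the cases left by Step 3 are impossible.} Here $\mu_-=1/2$ and $H=u-1/2$. Fix a large $j$, and let $l$ run through $\mathcal I(j)$. If $S=S_3$ and $p<1$, then $J^{-1}\sum_lg^{l,j}$ is a $j$-atom whose $l$-th term has spectrum in $\Omega_l$. Lemma \ref{atoms} and \eqref{block} give $J^{v-1}\lesssim1$, a contradiction.

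Now let $S=S_2$, or let $S=S_3$ and $p=1$. Put
\[
w_l=\max(a_l,c_j),\qquad\Gamma_l=\xi_l+w_l\Lambda_{\tau_l/w_l}\subset c_j\Z^n,\qquad N_l=\#\Gamma_l.
\]
By Khintchine's inequality, there are signs for which the periodic function $\sum_lN_l^{-1/2}\sum_{\eta\in\Gamma_l}\pm e^{i\eta\cdot x}$ has mean modulus $\gtrsim J^{1/2}$. Apply $\psi_0(2^{-j}D)$ to the complex sign of this function, and divide by $\|\check\psi_0\|_{L^1}$. We obtain a trigonometric polynomial $h=\sum_\eta h_\eta e^{i\eta\cdot x}$ with frequencies in $c_j\Z^n\cap[-2^{j+1},2^{j+1}]^n$ such that
\[
|h|\le1,\qquad\sum_lN_l^{-1/2}\sum_{\eta\in\Gamma_l}|h_\eta|\gtrsim J^{1/2}.
\]
Give each point of $\Gamma_l$ the probability $1/(JN_l)$, and consider the random variable equal to $(JN_l)^{1/2}|h_\eta|$ at $\eta\in\Gamma_l$. Its mean is $\gtrsim1$, and its second moment is at most $1$ by Bessel's inequality. By H\"older's inequality, its $p$-th moment is $\gtrsim1$. In other words,
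\begin{equation}\label{khin}
\sum_lN_l^{p/2-1}\sum_{\eta\in\Gamma_l}|h_\eta|^p\gtrsim J^{1-p/2}.
\end{equation}
The function $g=\phi_{c_j}h$ is a $j$-atom, and
\[
\|\Delta_lg\|_{X_{a_l}}\gtrsim(w_l/a_l)^{nE}\|h_\eta\|_{\ell^p(\Gamma_l)}.
\]
For $S=S_2$, this is Lemma \ref{lower}. For $S=S_3$ and $p=1$, it holds because $\|\Box^{a_l}_k\Delta_lg\|_{L^1}\ge|\widehat g(\eta)|=|h_\eta|$ when $\eta=a_lk\in\Gamma_l$. Since $W_l(c_j)=(w_l/a_l)^{nE}N_l^{u-1/2}$, Lemma \ref{atoms} and \eqref{Phi} show that the left side of \eqref{khin} is bounded. As $p<2$ and $J\to\infty$, this is a contradiction, and (iii) is proved.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1}, we have to decide when all four terms in \eqref{kappa} vanish. The first vanishes if and only if $\alpha\le\rho$ or $p=2$. The third vanishes if and only if $\delta\le\alpha$ or $p=q=2$. If $\delta\le\rho$, the other two vanish as well. Suppose that $\delta>\rho$ and that the first and third terms vanish. If $\rho<\alpha$, then $p=2$, and the second term is positive. If $\alpha\le\rho$, then $p=q=2$, and the fourth term is positive.
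\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $s_0=n(\alpha E-H)$. We have $\theta_1=\alpha$, and
\[
\Phi(\theta)=-(1-\theta)(s-s_0)\quad(\alpha\le\theta\le1),\qquad
\Phi(0)=-(s-s_0)-n\alpha(E-H-U).
\]
If $s<s_0$, then (i) fails. If $s>s_0$, then $\Phi<0$ on $[0,1)$, and (i)--(iii) hold. If $s=s_0$, then (iii) is equivalent to \eqref{exc}. Under \eqref{exc}, we have $H=0$ and $E>U$, so that $\Phi(0)<0$, and (i) and (ii) hold too.
\end{proof}

\end{document}
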